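\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill$\diamondsuit$\par\medskip}
\newenvironment{remark}{\par\noindent{\bf Remark\ }}{\par\medskip}

\begin{document}
\title{A short proof of the factorization identities for reflected processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fralix, van Leeuwaarden and Boxma proved a factorization identity for preemptive-resume queues with general service times and with state-dependent batch arrivals and catastrophes. Given that its infimum up to an independent exponential time is $l$, the level at that time is distributed as in the system started and reflected at $l$. We prove this identity, in full generality, by restarting the reflected system at two passage times and subtracting. The only tool is the strong Markov property of Poisson processes. The same lines give the version for complex transform arguments, and the version for a reflected system with an arbitrary initial state.
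\end{abstract}

\section{Introduction}

Stop a L\'evy process at an independent exponential time $e_q$. According to the Wiener-Hopf factorization, the lowest level reached so far is independent of the current height above that level. Fralix, van Leeuwaarden and Boxma \cite{FLB} found a form of this statement that needs neither spatial homogeneity nor a Markovian level process. Their setting is the Preemptive-Resume Production (PRP) system, a queue whose level $Q$ moves through the integers by arrivals, service completions and catastrophes. Their main result, Theorem 3.1 of \cite{FLB}, says that if the infimum of $Q$ over $[0,e_q]$ is known to be $l$, then $Q(e_q)$ has the law of $Q_l(e_q)$, where $Q_l$ is the system started and reflected at $l$.

The proof in \cite{FLB} decomposes each path at its last upcrossing of a level. Expectations are evaluated with the Campbell-Mecke formula and a time-dependent form of Papangelou's lemma, which leads to an infinite linear system whose coefficients involve passage-time transforms. That system is shown to have a unique probability solution, and is then derived a second time for $Q_l$. We know of no other proof of the theorem in this generality.

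We show that the identity follows from a single observation. Run $Q$ and $Q_l$ from the same initial state, with the same input. When $Q$ first reaches a level $\leq l$, the reflected system is at $l$ and starts afresh. When $Q$ first reaches a level $\leq l-1$, the reflected system is also at $l$ and starts afresh. Between these two times the two systems agree, and the running infimum equals $l$. The theorem is therefore the difference of two restart formulas. No Palm measures, equations to be solved, or limits are involved.

Restarting at a passage time is an old device. It appears in Darling and Siegert \cite{DS}, and it is applied to birth-death processes in Section 4 of \cite{FLB}; that paper also writes the law of the infimum as a difference of two passage-time transforms. Our contribution is to apply both operations to the coupled reflected system. Unlike $Q$, this system forgets the overshoot and the work left at low levels, so its future has the same law at the two times.

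Related results are available for Markov processes. Paths are split at their minimum in Millar \cite{Millar} and Greenwood and Pitman \cite{GP}, and more recently in Ivanovs \cite{Ivanovs} for Markov additive processes, and in Proposition 5.5 of Vidmar \cite{Vidmar} for a class of downward skip-free chains. Mandjes and Taylor \cite{MT} and Javier and Fralix \cite{JF} compute the joint law of the state and a running extremum for level-dependent quasi-birth-death processes and related chains. We use none of these results. In particular, we need no decomposition into excursions and no sum over visits to the minimum.

\section{Model Description}

We recall the model of \cite{FLB}. The system is at level $j$ when the customers present carry the labels $j, j-1, j-2, \ldots$. We write $Q(t)$ for the level at time $t$, and $Q(0)=n_0$. Each customer has a positive amount of work. The server attends to the highest label, and an interrupted customer keeps its remaining work. From level $j$, the following transitions are possible.
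\begin{itemize}
\item Customer $j$ completes its work and leaves.
\item At a point of a Poisson process $A_{0,j}$ of rate $\lambda_{0,j}$, a customer arrives and is labeled $j+1$.
\item For $m>j$, at a point of a Poisson process $A_{1,j,m}$ of rate $\lambda_{1,j}P(Z_{1,j}=m-j)$, a batch arrives and is labeled $j+1,\ldots,m$.
\item For $m<j$, at a point of a Poisson process $D_{j,m}$ of rate $\delta_{j}P(Z_{2,j}=j-m)$, a catastrophe removes customers $m+1,\ldots,j$.
\end{itemize}
Here $Z_{1,j}$ and $Z_{2,j}$ are the batch and catastrophe sizes at level $j$, and their laws are arbitrary. The Poisson processes just listed are called active at level $j$, and points of inactive processes have no effect. As noted in \cite{FLB}, this description of the catastrophes can be used in place of a modulated Poisson process of rate $\delta_{Q(t-)}$.

We attach to each arrival point, as a mark, the work of the customers it would bring. Within one Poisson process the marks are i.i.d., with an arbitrary law that may differ from one process to another. (Level-dependent service speeds are thus included, by rescaling work.) The Poisson processes, the marks and the initial amounts of work are independent. We call the family $N$ of all these marked Poisson processes the \emph{input}.

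For an integer $l\leq n_0$, the \emph{reflected} system $Q_l$ obeys the same rules, except that customers with labels $\leq l$ are never served or removed. Thus the server idles at level $l$, and a catastrophe aimed below $l$ leaves the system at $l$. For either system, $P_n$ and $E_n$ indicate that the initial level is $n$.

The total active rate at each level is finite, so paths are constructed from the input one transition at a time. We take them to be right-continuous. Should transitions accumulate in finite time, the level is set to $+\infty$ from then on; with this convention no non-explosion assumption is needed. Finally, put
\[
I(t)=\inf_{0\leq u\leq t}Q(u),\qquad \tau_j=\inf\{t\geq 0: Q(t)\leq j\},
\]
with $\inf\emptyset=\infty$. Then $\{\tau_j\leq t\}=\{I(t)\leq j\}$. This event is determined by the initial work and the input up to time $t$, so $\tau_j$ is a stopping time.

\section{Main Results}

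Throughout, $e_q$ is exponential with rate $q>0$ and independent of everything else. We begin with Theorem 3.1 of \cite{FLB}.

\begin{theorem}\label{main}
For all integers $k\geq 0$ and $l\leq n_0$,
\begin{equation}\label{product}
P_{n_0}(Q(e_q)=k+l,\ I(e_q)=l)=P_{n_0}(I(e_q)=l)\,P_l(Q_l(e_q)=k+l).
\end{equation}
Hence, whenever the conditioning event has positive probability,
\begin{align*}
P_l(Q_l(e_q)=k+l)&=P_{n_0}(Q(e_q)=k+l\mid I(e_q)=l)\\
&=P_{n_0}(Q(e_q)-I(e_q)=k\mid I(e_q)=l).
\end{align*}
\end{theorem}

\begin{proof}
Start both $Q$ and $Q_l$ at level $n_0$, with the same initial work and the same input.

\smallskip
\noindent\textbf{Step 1} While the two systems are at the same level, they have the same active Poisson processes and apply the same rules to the customers above $l$. By induction on the transitions, they therefore hold the same customers above $l$, with the same remaining work, until $Q$ loses customer $l$. That happens at time $\tau_{l-1}$, when $Q_l$ moves to $l$ or stays there. Thus
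\begin{equation}\label{coupling}
Q_l(t)=\max(Q(t),l)\qquad\mbox{for all finite }t\leq\tau_{l-1}.
\end{equation}

\noindent\textbf{Step 2} Let $\tau$ be either $\tau_l$ or $\tau_{l-1}$. On $\{\tau<\infty\}$, (\ref{coupling}) gives $Q_l(\tau)=l$. None of the customers then present in $Q_l$ will ever be served, so $Q_l(\tau+\cdot)$ is the reflected system started at $l$ and driven by the input after $\tau$. By the strong Markov property of Poisson processes (recalled in the Appendix), given $\tau<\infty$ this input is a copy of $N$ independent of $\tau$. Therefore
\begin{align}
P_{n_0}(Q_l(e_q)=k+l,\ \tau\leq e_q)
&=E_{n_0}\left[\mathbf{1}(\tau<\infty)\,e^{-q\tau}\int_0^\infty \mathbf{1}(Q_l(\tau+s)=k+l)\,qe^{-qs}\,ds\right]\nonumber\\
&=P_{n_0}(\tau\leq e_q)\,P_l(Q_l(e_q)=k+l).\label{restart}
\end{align}

\noindent\textbf{Step 3} Since $\tau_l\leq\tau_{l-1}$, subtracting (\ref{restart}) for $\tau_{l-1}$ from (\ref{restart}) for $\tau_l$ gives
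\[
P_{n_0}(Q_l(e_q)=k+l,\ \tau_l\leq e_q<\tau_{l-1})=P_{n_0}(\tau_l\leq e_q<\tau_{l-1})\,P_l(Q_l(e_q)=k+l).
\]
The event $\{\tau_l\leq e_q<\tau_{l-1}\}$ is $\{I(e_q)=l\}$, and on it $Q_l(e_q)=Q(e_q)$ by (\ref{coupling}). This is (\ref{product}).
\end{proof}

No separate cases are needed. If $Q$ jumps over $l$ at time $\tau_l$, then $\tau_l=\tau_{l-1}$ and the path cancels in the subtraction. If $l=n_0$, then $\tau_l=0$. Either time may be infinite.

\medskip
\begin{remark}
The complex version of the identity, given in the remark after Theorem 3.1 of \cite{FLB}, is obtained in the same way. Write $p(t)=P_l(Q_l(t)=k+l)$. At a fixed time $t$, the restart in Step 2 reads $P_{n_0}(Q_l(t)=k+l,\ \tau\leq t)=\int_{[0,t]}p(t-s)P_{n_0}(\tau\in ds)$. Step 3 then gives
\[
P_{n_0}(Q(t)=k+l,\ I(t)=l)=\int_{[0,t]}p(t-s)\,\bigl[P_{n_0}(\tau_l\in ds)-P_{n_0}(\tau_{l-1}\in ds)\bigr].
\]
Taking the Laplace transform of this convolution at any $q$ with $\Re(q)>0$, we get
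\[
\int_0^\infty P_{n_0}(Q(t)=k+l,\ I(t)=l)\,qe^{-qt}dt
=\bigl(E_{n_0}[e^{-q\tau_l}]-E_{n_0}[e^{-q\tau_{l-1}}]\bigr)\int_0^\infty p(t)\,qe^{-qt}dt,
\]
where $e^{-q\tau}$ is read as $0$ when $\tau=\infty$.
\end{remark}

The companion identity for the system reflected at zero, Theorem 3.2 of \cite{FLB}, also follows at once. Put $I_0(t)=\inf_{0\leq u\leq t}Q_0(u)$.

\begin{theorem}\label{reflected}
For all integers $k\geq0$ and $0\leq l\leq n_0$,
\[
P_{n_0}(Q_0(e_q)=k+l,\ I_0(e_q)=l)=P_{n_0}(I_0(e_q)=l)\,P_l(Q_l(e_q)=k+l).
\]
Hence, whenever both conditioning events have positive probability,
\[
P_{n_0}(Q_0(e_q)-I_0(e_q)=k\mid I_0(e_q)=l)=P_{n_0}(Q(e_q)-I(e_q)=k\mid I(e_q)=l).
\]
\end{theorem}

\begin{proof}
By (\ref{coupling}) at level zero, $Q_0=Q$ before $\tau_0$, and $Q_0(\tau_0)=0$ if $\tau_0<\infty$. So $I_0=\max(I,0)$. For $l\geq1$ the events $\{I_0(e_q)=l\}$ and $\{I(e_q)=l\}$ coincide, and on them $Q_0(e_q)=Q(e_q)$, so the first claim is (\ref{product}). For $l=0$ we have $\{I_0(e_q)=0\}=\{\tau_0\leq e_q\}$, and it is (\ref{restart}). The second claim follows by comparison with Theorem \ref{main}.
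\end{proof}

Call the system homogeneous if its rates and jump-size laws do not depend on the level, and all amounts of work are i.i.d. Such a system does not explode, because arrivals and catastrophes occur at constant rates and the initial work has infinite sum. By translation, $P_l(Q_l(e_q)=k+l)=P_0(Q_0(e_q)=k)$ for every $l$. In both theorems the height above the infimum is then independent of the infimum, and we recover Corollaries 3.1 and 3.2 of \cite{FLB}.

\begin{corollary}
For a homogeneous PRP system, each $\omega\in\mathbb{R}$ and each integer $n_0\geq 0$,
\begin{align*}
E_0[e^{i\omega Q(e_q)}]&=E_0[e^{i\omega I(e_q)}]\,E_0[e^{i\omega(Q(e_q)-I(e_q))}],\\
E_{n_0}[e^{i\omega Q_0(e_q)}]&=E_{n_0}[e^{i\omega I_0(e_q)}]\,E_0[e^{i\omega Q_0(e_q)}].
\end{align*}
\end{corollary}

\subsection{The Wiener-Hopf factorization}

In \cite{FLB}, the corresponding statements for L\'evy processes are reached by approximation with PRP systems. The approximation can be skipped, because Step 2 applies directly. Let $X$ be a L\'evy process with $X(0)=0$, and put $\underline{X}(t)=\inf_{0\leq u\leq t}X(u)$ and $Y=X-\underline{X}$. We use the strong Markov property in the following form (Bertoin \cite{Bertoin}, Chapter I). If $\tau$ is a stopping time of the usual filtration of $X$, then given $\tau<\infty$, the process $X(\tau+\cdot)-X(\tau)$ is a copy of $X$ independent of the history up to $\tau$.

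\begin{theorem}\label{levy}
The random variables $\underline{X}(e_q)$ and $Y(e_q)$ are independent.
\end{theorem}

\begin{proof}
Fix $a\leq0$ and let $\tau=\inf\{t\geq0:X(t)<a\}$. On $\{\tau<\infty\}$, right-continuity gives $X(\tau)\leq a\leq X(u)$ for all $u<\tau$. So $Y(\tau)=0$, and $Y(\tau+\cdot)$ is obtained from $X(\tau+\cdot)-X(\tau)$ just as $Y$ is obtained from $X$. As in (\ref{restart}), for each Borel set $B$,
\[
P(Y(e_q)\in B,\ \tau\leq e_q)=P(\tau\leq e_q)\,P(Y(e_q)\in B).
\]
The events $\{\tau\leq e_q\}$ and $\{\underline{X}(e_q)<a\}$ agree outside the null event $\{\tau=e_q\}$. Since $a\leq 0$ is arbitrary, independence follows.
\end{proof}

This result is classical; see \cite{GP} and Chapter VI of \cite{Bertoin}. We claim no novelty for its proof either. The same restart underlies the derivations of first-passage identities in Darling, Liggett and Taylor \cite{DLT} and Alili and Kyprianou \cite{AK}.

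\subsection{The reflection with an arbitrary initial state}

For $x\geq0$, let $R_x(t)=x+X(t)-\min(x+\underline{X}(t),0)$ be the reflection of $x+X$ at zero.

\begin{theorem}
For each $\omega\in\mathbb{R}$,
\[
E[e^{i\omega R_x(e_q)}]=E[e^{i\omega R_0(e_q)}]\,E[e^{i\omega\inf_{0\leq u\leq e_q}R_x(u)}].
\]
\end{theorem}

\begin{proof}
We have $R_0=Y$ and $R_x(t)=Y(t)+\max(x+\underline{X}(t),0)$. The last term equals $\inf_{0\leq u\leq t}R_x(u)$. Indeed, if $x+\underline{X}(t)\geq0$, then $R_x=x+X$ on $[0,t]$. Otherwise $X$ first passes below $-x$ at some time in $[0,t]$, and the nonnegative process $R_x$ vanishes at that time. Now apply Theorem \ref{levy}.
\end{proof}

This deduction from Theorem \ref{levy} is the one given after Theorem 3.4 of \cite{FLB}. Further transient results for reflected L\'evy processes are in Kella and Mandjes \cite{KM} and Ivanovs and Mandjes \cite{IM}.

\appendix

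\section{The strong Markov property of the input}

For completeness, we state the textbook fact used in Step 2, with its usual proof. It concerns only the Poisson input, and not the queue. Let $\mathcal{F}_t$ be generated by the null sets, the initial work, and the points of $N$ in $(0,t]$ with their marks. Let $\theta_tN$ consist of the marked points after time $t$, moved back by $t$.

\begin{proposition}
If $\tau$ is an $\mathcal{F}_t$-stopping time, $B\in\mathcal{F}_\tau$ is contained in $\{\tau<\infty\}$, and $g$ is bounded and measurable, then $E[\mathbf{1}_B\,g(\theta_\tau N)]=P(B)\,E[g(N)]$.
\end{proposition}

\begin{proof}
For fixed $t$, $\theta_tN$ is a copy of $N$ independent of $\mathcal{F}_t$. Let $\sigma_n=2^{-n}\lceil2^n\tau\rceil$. Since $B\cap\{\sigma_n=t\}\in\mathcal{F}_t$, summing over the values of $\sigma_n$ gives $E[\mathbf{1}_B\,g(\theta_{\sigma_n}N)]=P(B)E[g(N)]$. Suppose that $g$ depends on finitely many counts, each being the number of points of one of the Poisson processes in an interval $(0,s]$ with marks in a given Borel set. Then $t\mapsto g(\theta_tN)$ is right-continuous, and the claim follows by bounded convergence as $\sigma_n\downarrow\tau$. Such counts generate the $\sigma$-field of the input, so the claim extends to all $g$.
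\end{proof}

\end{document}
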